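\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IV}{\mathbb{V}}

\title{The Unseen Species Rate via Laguerre Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Having sampled a population for a time $t$, one wishes to predict how many new species will turn up in a further time $rt$, where $r>1$. Eriksson recently proved that a linear estimator defined by convex optimization has normalized worst case mean squared error of order $t^{-2/(1+r)}$ times explicit logarithmic factors, uniformly in $r$ and for set-valued observations of bounded size. That proof uses a minimax theorem and potential theory. We give a short direct proof of the full statement, with an explicit constant. We write the Good--Toulmin coefficients as integrals against Laguerre polynomials and cut the integrals off. The bias is then controlled by $|J_0|\le 1$ and the variance by Bessel's inequality. The argument also yields an explicit estimator with the same rate.
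\end{abstract}

\section{Introduction}

Shakespeare's known works contain 31,534 different words, of which 14,376 occur only once. Efron and Thisted \cite{ET} asked how many further words we would meet if more of his writing came to light. If the new text is no longer than the old, an alternating sum due to Good and Toulmin \cite{GT} gives a good answer. If it is longer, the terms of that sum grow exponentially and must be damped, at the price of some bias. The best known guarantee for this trade-off is the main rate theorem of Eriksson \cite[Theorem 23]{Eriksson}. Our purpose is to give a simpler proof of that theorem.

\subsection{The Set-Valued Unseen Species Problem}

We use the model of \cite{Eriksson}. Let $\mathcal S$ be a countable set of species. For an integer $B\ge1$, write $\mu\prec B$ if $\mu$ is a probability measure on the subsets of $\mathcal S$ with at most $B$ elements. We observe a Poisson$(t)$ number of independent draws from $\mu$. An independent future sample has a Poisson$(rt)$ number of draws and ends at time $T=(1+r)t$. Let $N_s$ and $N_s'$ be the numbers of observed and future sets containing the species $s$. The quantity to be predicted and the normalized risk of an estimator are
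\[
S_{t,T}:=\sum_{s\in\mathcal S}1_{N_s=0}1_{N_s'>0},\qquad
\mathcal R_B(\hat S_{t,T},S_{t,T}):=\sup_{\mu\prec B}\frac{\IE[|\hat S_{t,T}-S_{t,T}|^2]}{r^2t^2}.
\]
The classical problem is the case where every set is a singleton. Throughout, $r>1$ and
\[
\rho:=1+r,\qquad \theta:=\frac{r-1}{r+1}=1-\frac2\rho\in(0,1).
\]

\subsection{Previous Work and Our Contribution}

Table \ref{tab} summarizes the upper bounds for fixed $r$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Source & Order of the risk & Estimator\\
\midrule
Orlitsky, Suresh and Wu \cite{OSW} & $t^{-\log_3(1+2/r)}$ & explicit\\
Polyanskiy and Wu \cite{PW} & $t^{-2/\rho}\log^{4}(t)$ & linear program\\
Eriksson \cite{Eriksson} & $t^{-2/\rho}\log^{-2+1/\rho}(t)$ & convex program\\
This paper & $t^{-2/\rho}\log^{-2+1/\rho}(t)$ & explicit\\
\bottomrule
\end{tabular}
\caption{Rates for fixed $r>1$. The last two rows hold for every $B$, with a factor $B^2$.}
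\label{tab}
\end{table}

\subsubsection{The Rate}

Orlitsky, Suresh and Wu \cite{OSW} damp the Good--Toulmin series by stopping it at a random index. Polyanskiy and Wu \cite{PW} found the optimal exponent $2/(1+r)$ by convex duality and complex analysis. Eriksson \cite{Eriksson} improved the logarithmic factors, made the bound uniform in $r$ and allowed $B>1$. The proof in \cite{Eriksson}, which is the only one we know at this strength, first applies a minimax theorem to pass to a problem about signed measures. It then bounds their Laplace transforms on three separate ranges, using harmonic measure, a Dirichlet problem, the maximum principle and Harnack's inequality.

We avoid the dual problem by writing down a good estimator. Its analysis takes two power series identities and the orthogonality of the Laguerre polynomials. We know of no earlier explicit estimator with the exponent $2/(1+r)$.

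Several ingredients have precedents. The functional $G$ below, the bounding of each species' error in proportion to its mass, the integral formula for $h$ and the passage to the sum $\sum_k H_k^2k^{-3/2}$ are from \cite{Eriksson}. We prove everything that we use about them. The Bessel function $J_0$ and Laguerre polynomials occur in \cite{OSW}, where they bound the bias of random stopping, and Laguerre expansions are used for Poisson mixtures in \cite{CG}. Cutting off a transform is the usual remedy in deconvolution \cite{SC}. Our cutoff was suggested by the Carleman--Goluzin--Krylov formula for analytic continuation \cite{GK}, although that formula plays no part in the proof.

\subsubsection{Dependence Between Species}

For $B>1$ the counts of different species are dependent. In \cite{Eriksson} the covariances are bounded through the maximal correlation of bivariate Poisson vectors and the Cs\'aki--Fischer identity. We use instead the variance drop inequality of Madiman and Barron \cite[Lemma 2]{MB}, for which we include a short martingale proof.

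\subsection{Structure}

Section \ref{sec:linear} reduces the risk of a linear estimator to a question about a single Poisson variable. Section \ref{sec:rate} constructs the estimator and states the main result, Theorem \ref{thm:main}. The main text contains sketches, and Appendix \ref{app} contains the complete proofs. The other results of \cite{Eriksson}, such as those for $r\le1$ and for power law tails, are not treated here.

\section{Linear Estimators and Their Worst Case Error}\label{sec:linear}

\begin{defn}
The \textbf{linear estimator} associated with a real sequence $H=(H_k)_{k\ge0}$ with $H_0=0$ is $\hat S^{(H)}_{t,T}:=\sum_{s\in\mathcal S}H_{N_s}$.
\end{defn}

Let $\IE_x$ denote expectation when $N$ is Poisson with mean $x$, and put
\[
h(x):=\frac{e^{-x}(1-e^{-rx})}{x}=\int_1^\rho e^{-wx}\,dw\le r .
\]
Define $G(H):=Y_b+Y_v$, where
\[
Y_b:=t^2\sup_{0<x\le t}\Big(h(x)-\frac{\IE_x[H_N]}{x}\Big)^2,\qquad
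Y_v:=t\sup_{0<x\le t}\Big(h(x)+\frac{\IE_x[H_N^2]}{x}\Big),
\]
with $G(H):=\infty$ if $Y_v=\infty$. This is the functional of \cite{Eriksson}, written in the variable $x=pt$. The estimator studied there is $\hat S^{(H^*)}_{t,T}$, where $H^*$ is any minimizer of $G$. (Remark \ref{rmk:exist} checks that one exists.)

\begin{prop}\label{prop:risk}
If $\mu\prec B$, then $\IE[|\hat S^{(H)}_{t,T}-S_{t,T}|^2]\le B^2G(H)$ for every $H$.
\end{prop}
\begin{proof}[Proof sketch]\renewcommand{\qedsymbol}{}
The bias and variance of a species are bounded in proportion to its mass, and the masses sum to at most $B$. Each set affects at most $B$ species, so dependence multiplies the variance by at most $B$.
\end{proof}

To bound the risk of $\hat S^{(H^*)}_{t,T}$ it is therefore enough to exhibit one sequence $H$ for which $G(H)$ is small.

\section{Truncating the Good--Toulmin Estimator}\label{sec:rate}

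\subsection{Constructing the Estimator}

Define the Laguerre polynomials $L_k$ and a kernel $\kappa$ on $[0,\infty)$ by
\[
L_k(y):=\sum_{j=0}^k\binom kj\frac{(-y)^j}{j!},\qquad
\kappa(y):=\int_1^\rho e^{-y/w}\,\frac{dw}{w}.
\]
To a function $f$ we associate the coefficients
\begin{equation}\label{eq:H}
H_0:=0,\qquad H_k:=k\int_0^\infty f(y)L_{k-1}(y)\,dy\quad(k\ge1).
\end{equation}
The choice $f=\kappa$ gives $H_k=k\int_1^\rho(1-w)^{k-1}dw=-(-r)^k$, the Good--Toulmin coefficients. The following lemma describes the cost and the benefit of changing $f$.

\begin{lem}\label{lem:key}
Let $f:[0,\infty)\to\mathbb R$ be Lipschitz with compact support, and define $H$ by \eqref{eq:H}. Then for all $x>0$,
\begin{align}
\Big|h(x)-\frac{\IE_x[H_N]}{x}\Big|&\le\int_0^\infty|\kappa(y)-f(y)|\,dy,\label{eq:bias}\\
\frac{\IE_x[H_N^2]}{x}&\le\Big(\int_0^\infty f(y)^2e^y\,dy\Big)^{1/2}\Big(\int_0^\infty f'(y)^2\,ye^y\,dy\Big)^{1/2}.\label{eq:var}
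\end{align}
\end{lem}
\begin{proof}[Proof sketch]\renewcommand{\qedsymbol}{}
The two terms on the left of \eqref{eq:bias} are the integrals of $\kappa$ and of $f$ against $J_0(2\sqrt{xy})$, which is bounded by one. The two factors in \eqref{eq:var} come from Bessel's inequality for the orthogonal systems $(L_k)$ and $(L_k')$.
\end{proof}

For $\lambda\ge1$, let $H^{(\lambda)}$ be the sequence \eqref{eq:H} obtained from
\[
f_\lambda(y):=\kappa(y)\min\{1,(\lambda-y)_+\}.
\]
Thus $f_\lambda$ equals $\kappa$ on $[0,\lambda-1]$ and vanishes on $[\lambda,\infty)$.

\subsection{A Finite Sample Bound}

\begin{prop}\label{prop:finite}
For all $r>1$, $t>0$ and $\lambda\ge1$,
\[
G(H^{(\lambda)})\le e\,t^2\min\Big\{r,\frac{\rho^2}{\lambda}\Big\}^2e^{-2\lambda/\rho}
+rt+2t\rho^2\sqrt\lambda\,\Big(e^{\theta\lambda/3}+\frac{9e^{\theta\lambda}}{\theta\lambda^2}\Big).
\]
\end{prop}
\begin{proof}[Proof sketch]\renewcommand{\qedsymbol}{}
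Insert the bound $\kappa(y)\le\rho e^{-y/\rho}/(1+y)$ into Lemma \ref{lem:key}.
\end{proof}

\subsection{The Rate}

Up to powers of $\lambda$, the squared bias above is $t^2e^{-2\lambda/\rho}$ and the variance is $te^{\lambda}e^{-2\lambda/\rho}$. They balance when $e^\lambda$ is about $t$, which explains the exponent $2/\rho$.

\begin{thm}\label{thm:main}
Let $r>1$ and $t\ge16$ satisfy
\begin{equation}\label{eq:hyp}
\frac{r-1}{r+1}\log t\ge4\log\log t .
\end{equation}
Put $K_0:=\frac{r+1}{r-1}\sqrt{\log t}$ and $\lambda:=\log(t/K_0)$. Let $H$ be either $H^{(\lambda)}$ or a minimizer $H^*$ of $G$. Then for every $B\ge1$,
\[
\mathcal R_B(\hat S^{(H)}_{t,T},S_{t,T})\le14\,B^2\min\Big\{1,\frac{(1+r)^2}{r\log t}\Big\}^2K_0^{\frac2{1+r}}\,t^{-\frac2{1+r}}.
\]
In particular, the bound holds with $K_0$ replaced by
\[
K:=(r+1)(r+3)\sqrt{\log t}\,\min\Big\{\frac1{r-1},\log t\Big\}.
\]
\end{thm}

The version with $H^*$ and $K$ is \cite[Theorem 23]{Eriksson}, where the constant is unspecified and $t$ is sufficiently large. Since the bound holds for each pair $(r,t)$ satisfying \eqref{eq:hyp}, $r$ may vary with $t$. For fixed $r$ we obtain the rate in Table \ref{tab}. For $r=c\log t$ the right side tends to $14B^2\min\{1,c^2\}e^{-2/c}$.

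\begin{thebibliography}{99}\small
\bibitem{ET} B. Efron and R. Thisted. Estimating the number of unseen species: How many words did Shakespeare know? \emph{Biometrika} 63 (1976), 435--447.
\bibitem{GT} I. J. Good and G. H. Toulmin. The number of new species, and the increase in population coverage, when a sample is increased. \emph{Biometrika} 43 (1956), 45--63.
\bibitem{Eriksson} E. Eriksson. The unseen species problem revisited. arXiv:2602.08769, 2026.
\bibitem{OSW} A. Orlitsky, A. T. Suresh and Y. Wu. Optimal prediction of the number of unseen species. \emph{Proc. Natl. Acad. Sci. USA} 113 (2016), 13283--13288. See also arXiv:1511.07428.
\bibitem{PW} Y. Polyanskiy and Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.
\bibitem{CG} F. Comte and V. Genon-Catalot. Adaptive Laguerre density estimation for mixed Poisson models. \emph{Electron. J. Stat.} 9 (2015), 1113--1149.
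\bibitem{SC} L. A. Stefanski and R. J. Carroll. Deconvoluting kernel density estimators. \emph{Statistics} 21 (1990), 169--184.
\bibitem{GK} G. M. Goluzin and V. I. Krylov. Generalized Carleman formula and its application to analytic continuation of functions. \emph{Mat. Sbornik} 40 (1933), 144--149.
\bibitem{MB} M. Madiman and A. Barron. Generalized entropy power inequalities and monotonicity properties of information. \emph{IEEE Trans. Inform. Theory} 53 (2007), 2317--2329.
\bibitem{Szego} G. Szeg\H{o}. \emph{Orthogonal Polynomials}, 4th edition. American Mathematical Society, 1975.
\end{thebibliography}

\appendix
\section{Proofs}\label{app}

\subsection{General Facts}

We use three classical facts.
\begin{itemize}
\item[(F1)] The polynomials $L_k$, $k\ge0$, are orthonormal in $L^2([0,\infty),e^{-y}dy)$. The polynomials $L_k'/\sqrt k$, $k\ge1$, are orthonormal in $L^2([0,\infty),ye^{-y}dy)$. See \cite[Section 5.1]{Szego}, noting that $L_k'=-L_{k-1}^{(1)}$. Comparing coefficients also gives $(yL_k')'=-kL_{k-1}$.
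\item[(F2)] For $u\ge0$,
\[
J(u):=\sum_{j\ge0}\frac{(-u)^j}{(j!)^2}=J_0(2\sqrt u)=\frac1\pi\int_0^\pi\cos(2\sqrt u\sin\varphi)\,d\varphi ,
\]
so $|J(u)|\le1$.
\item[(F3)] The Poisson weights $p_k(x):=e^{-x}x^k/k!$ satisfy $p_k(x)/x=p_{k-1}(x)/k$ and $p_{k-1}(x)\le k^{-1/2}$ for $k\ge1$. The inequality is trivial for $k=1$. For $k\ge2$, Stirling's bound gives $p_{k-1}(x)\le p_{k-1}(k-1)\le(2\pi(k-1))^{-1/2}\le k^{-1/2}$.
\end{itemize}

\subsection{Linear Estimators}

\begin{proof}[Proof of Proposition \ref{prop:risk}]
We may assume $G(H)<\infty$. Put $M_s:=\mu(\{A:s\in A\})$, so that $M_s\le1$ and $\sum_sM_s\le B$. Let $Z_s:=1_{N_s=0}1_{N_s'>0}-H_{N_s}$. The counts $N_s$ and $N_s'$ are independent Poisson variables with means $x=tM_s$ and $rx$, and the two terms of $Z_s$ are never both non-zero. Hence
\[
|\IE[Z_s]|\le M_s\sqrt{Y_b},\qquad \IE[Z_s^2]\le M_sY_v .
\]

List the sets of size at most $B$ as $A_1,A_2,\dots$. Let $\xi_j$ be the pair recording how often $A_j$ is drawn in each of the two samples. By Poisson thinning the $\xi_j$ are independent. Consider the martingale differences
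\[
D_{s,j}:=\IE[Z_s\mid\xi_1,\dots,\xi_j]-\IE[Z_s\mid\xi_1,\dots,\xi_{j-1}].
\]
If $s\notin A_j$ then $Z_s$ does not depend on $\xi_j$, so $D_{s,j}=0$. For finite $F\subset\mathcal S$, orthogonality of martingale differences and the Cauchy--Schwarz inequality give
\[
\IV\Big[\sum_{s\in F}Z_s\Big]=\sum_j\IE\Big[\Big(\sum_{s\in F\cap A_j}D_{s,j}\Big)^2\Big]
\le B\sum_{s\in F}\sum_j\IE[D_{s,j}^2]=B\sum_{s\in F}\IV[Z_s]\le B^2Y_v .
\]
The squared mean of the same sum is at most $B^2Y_b$. Almost surely only finitely many $Z_s$ are non-zero, and their sum is $S_{t,T}-\hat S^{(H)}_{t,T}$. Letting $F\uparrow\mathcal S$ and applying Fatou's lemma finishes the proof.
\end{proof}

\subsection{The Truncated Estimator}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Since $\IE_x\binom Nj=x^j/j!$ and $\int_0^\infty y^je^{-y/w}dy=j!\,w^{j+1}$, working term by term gives
\[
\IE_x[L_N(y)]=J(xy),\qquad \int_0^\infty e^{-y/w}J(xy)\,\frac{dy}{w}=e^{-wx}.
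\]
The corresponding sums of absolute values are at most $e^{2\sqrt{xy}}$ and $e^{wx}$, which justifies these interchanges. Integrate the first identity against $f$ and use (F3). Integrate the second over $w\in[1,\rho]$. By Fubini's theorem the results are
\[
\frac{\IE_x[H_N]}{x}=\sum_{k\ge1}\frac{H_k}{k}\,p_{k-1}(x)=\int_0^\infty f(y)J(xy)\,dy,
\qquad h(x)=\int_0^\infty\kappa(y)J(xy)\,dy .
\]
Subtracting and using $|J|\le1$ proves \eqref{eq:bias}.

Next, (F3) and the Cauchy--Schwarz inequality give
\[
\frac{\IE_x[H_N^2]}{x}=\sum_{k\ge1}\frac{H_k^2}{k}\,p_{k-1}(x)\le\sum_{k\ge1}\frac{H_k^2}{k^{3/2}}
\le\Big(\sum_{k\ge1}\frac{H_k^2}{k^2}\Big)^{1/2}\Big(\sum_{k\ge1}\frac{H_k^2}{k}\Big)^{1/2}.
\]
By \eqref{eq:H}, and by an integration by parts using $kL_{k-1}=-(yL_k')'$,
\[
\frac{H_k}{k}=\int_0^\infty(fe^y)\,L_{k-1}\,e^{-y}\,dy,\qquad
\frac{H_k}{\sqrt k}=\int_0^\infty(f'e^y)\,\frac{L_k'}{\sqrt k}\,ye^{-y}\,dy .
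\]
There are no boundary terms, because $yL_k'$ vanishes at zero and $f$ has compact support. These numbers are the coefficients of $fe^y$ and of $f'e^y$ in the two orthonormal systems of (F1). Bessel's inequality bounds their sums of squares by $\int f^2e^y\,dy$ and $\int (f')^2ye^y\,dy$, which proves \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
As $w\ge1$ in the definition of $\kappa$, we have $|\kappa'|\le\kappa$ and
\begin{equation}\label{eq:kappa}
(1+y)\kappa(y)\le\int_1^\rho\Big(1+\frac yw\Big)e^{-y/w}\,dw=\Big[we^{-y/w}\Big]_{w=1}^{w=\rho}\le\rho e^{-y/\rho}.
\end{equation}
For the bias,
\[
\int_0^\infty|\kappa-f_\lambda|\,dy\le\int_{\lambda-1}^\infty\kappa\,dy\le\min\Big\{r,\frac{\rho^2}\lambda\Big\}e^{-(\lambda-1)/\rho}.
\]
Here the first bound in the minimum holds because the middle integral equals $\int_1^\rho e^{-(\lambda-1)/w}dw$, and the second follows from \eqref{eq:kappa}. Since $e^{2/\rho}\le e$, inequality \eqref{eq:bias} shows that $Y_b$ is at most the first term in the proposition.

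For the variance, $f_\lambda$ is supported on $[0,\lambda]$, where $|f_\lambda|\le\kappa$ and $|f_\lambda'|\le2\kappa$ almost everywhere. By \eqref{eq:kappa}, the right side of \eqref{eq:var} is therefore at most
\[
2\sqrt\lambda\int_0^\lambda\kappa(y)^2e^y\,dy\le2\rho^2\sqrt\lambda\int_0^\lambda\frac{e^{\theta y}}{(1+y)^2}\,dy
\le2\rho^2\sqrt\lambda\,\Big(e^{\theta\lambda/3}+\frac{9e^{\theta\lambda}}{\theta\lambda^2}\Big),
\]
where we split the last integral at $\lambda/3$. Together with $h\le r$, this bounds $Y_v$ by the remaining terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\ell:=\log t\ge e$. Hypothesis \eqref{eq:hyp} gives $\ell>\theta\ell\ge4\log\ell\ge4$, and hence $\ell>4\log4>16/3$. The maximum of $u^{3/2}e^{-u/4}$ over $u>0$ is $(6/e)^{3/2}<4$, so
\[
1\le K_0=\sqrt\ell/\theta\le\ell^{3/2}/4\le e^{\ell/4}.
\]
Consequently $\lambda=\ell-\log K_0$ satisfies
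\[
4\le\tfrac34\ell\le\lambda\le\ell,\qquad \theta\lambda\ge3\log\ell\ge3\log\lambda .
\]
The last inequality gives $1\le e^{\theta\lambda/3}\le e^{\theta\lambda}/\lambda^2$. Using also $\rho\le2r$ and $K_0=te^{-\lambda}$, we bound the variance terms in Proposition \ref{prop:finite} by
\[
(r+20\rho^2)\,tK_0\,\frac{e^{\theta\lambda}}{\lambda^2}\le81\,r^2t^2\,\frac{e^{-2\lambda/\rho}}{\lambda^2}.
\]
Let $m:=\min\{1,\rho^2/(r\lambda)\}$. Since $\rho^2\ge4r$ and $\lambda\ge4$, we have $1/\lambda\le m/4$. Since $\lambda\ge\frac34\ell$, we have $m\le\frac43\min\{1,\rho^2/(r\ell)\}$. Therefore
\[
\frac{G(H^{(\lambda)})}{r^2t^2}\le\Big(e+\frac{81}{16}\Big)m^2e^{-2\lambda/\rho}
\le14\min\Big\{1,\frac{\rho^2}{r\ell}\Big\}^2\Big(\frac{K_0}{t}\Big)^{2/\rho}.
\]
As $G(H^*)\le G(H^{(\lambda)})$, Proposition \ref{prop:risk} gives the stated bound for both estimators. Finally, $1/(r-1)\le1/\theta\le\ell$, so $K=(r+3)K_0\ge K_0$.
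\end{proof}

\begin{rmk}\label{rmk:exist}
The existence of a minimizer of $G$ is a separate result in \cite{Eriksson}. For completeness, here is a proof. Take a minimizing sequence $H^{[n]}$ with $G(H^{[n]})\le G(0)<\infty$. For each $x\in(0,t]$ the moments $\IE_x[(H^{[n]}_N)^2]$ are bounded in $n$. In particular each coordinate is bounded, so a subsequence converges coordinatewise to some $H$. Along it, $\IE_x[H^{[n]}_N]\to\IE_x[H_N]$ by uniform integrability, and $\IE_x[H_N^2]\le\liminf\IE_x[(H^{[n]}_N)^2]$ by Fatou's lemma. Taking suprema over $x$ gives $G(H)\le\liminf G(H^{[n]})=\inf G$.
\end{rmk}

\end{document}
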